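# Forbidden Patterns Determine the Mixed Page Number up to a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed linear layout of an ordered graph divides its edges into stacks, in which no two edges cross, and queues, in which no two edges nest. The least possible number of parts is the mixed page number. Haun, Merker, and Pupyrev asked whether finite sets of forbidden patterns characterize this number up to a binding function. They proved this for bounded maximum degree $\Delta$, with binding function $O(\Delta k^{10}\log^2 k)$, and ruled out an exact characterization.

We answer their question for all ordered graphs, with a linear binding function: if every subgraph with at most $2^{k^{O(1)}}$ edges fits on $k$ pages, then the whole graph fits on $O(k)$ pages. We also show that every linear binding function needs patterns of exponential size. For pure stack layouts, where twists only give $\Theta(k\log k)$, we obtain a linear binding function from patterns with $O(k^{4/3})$ edges.

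## 1 Introduction

Let $G$ be an *ordered graph*, that is, a finite simple graph with a linear order $\prec$ on its vertices. Two edges $uv$ and $xy$ *cross* if $u\prec x\prec v\prec y$, and $uv$ *nests above* $xy$ if $u\prec x\prec y\prec v$. A *stack* is a set of edges without a crossing pair, and a *queue* is a set of edges without a nesting pair. An *$(s,q)$-layout* partitions the edges into at most $s$ stacks and at most $q$ queues. The *mixed page number* $\operatorname{mn}(G)$ is the least $s+q$ for which such a layout exists. Requiring $q=0$ or $s=0$ gives the *stack number* $\operatorname{sn}(G)$ or the *queue number* $\operatorname{qn}(G)$.

Subgraphs inherit the vertex order, and we identify an edge set with the subgraph it forms. A *pattern* is an ordered graph with at least one edge, and its *size* is its number of edges. The graph $G$ *contains* a pattern if it has a subgraph isomorphic to it as an ordered graph, and *avoids* it otherwise. The classical patterns are the *$k$-twist* and the *$k$-rainbow*, which consist of $k$ pairwise crossing and $k$ pairwise nesting edges, respectively.

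**Theorem 1** (Heath and Rosenberg [7]). *The queue number of an ordered graph equals the size of its largest rainbow.*

Twists control the stack number less tightly. A graph without a $k$-twist has stack number $O(k\log k)$ [1], and this is best possible [9]. For mixed layouts, Haun, Merker, and Pupyrev posed the following question.

**Problem 2** ([6]). Are there finite sets of patterns $\mathcal P_1,\mathcal P_2,\dots$ and a *binding function* $f$ such that, for every $k$ and every ordered graph $G$,

- $\operatorname{mn}(G)<f(k)$ if $G$ avoids all patterns in $\mathcal P_k$, and
- $\operatorname{mn}(G)\ge k$ if $G$ contains a pattern in $\mathcal P_k$?

They gave a positive answer for graphs of maximum degree $\Delta$, with $f(k)=O(\Delta k^{10}\log^2k)$, and left unbounded degree as their main open case. They also showed that $f$ cannot be the identity, even for matchings.

### 1.1 Main Results

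We show that the mixed page number is determined, up to a constant factor, by subgraphs of bounded size. Throughout, $k_0$ is a sufficiently large absolute constant. We have not optimized any constants.

**Theorem 3.** *Let $k\ge k_0$ and $0\le q\le k$. If every subgraph of an ordered graph $G$ with at most $2^{k^7}$ edges has a $(k,q)$-layout, then $G$ has a $(478k,36q)$-layout.*

**Corollary 4.** *Problem 2 has a positive answer for all ordered graphs, with $f(k)=O(k)$.*

*Proof.* Put $k'=\max(k,k_0)$. Let $\mathcal P_k$ consist of the patterns without isolated vertices that have size at most $2^{k'^7}$ and mixed page number at least $k$. This set is finite and satisfies the second condition. If $G$ avoids it, then Theorem 3 with both parameters equal to $k'$ gives $\operatorname{mn}(G)\le514k'$. ∎

Every binding function satisfies $f(k)\ge k$, so the growth rate is optimal. To our knowledge, a linear binding function is new even for the stack number. In that case much smaller patterns suffice.

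**Theorem 5.** *Let $k\ge k_0$. If every subgraph of an ordered graph $G$ with at most $2k^{4/3}$ edges has stack number at most $k$, then $\operatorname{sn}(G)\le478k$.*

The difference in pattern size between the two theorems is inherent.

**Theorem 6.** *Suppose that $\mathcal P_1,\mathcal P_2,\dots$ solve Problem 2 with $f(k)\le Ck$. Then there is $c>0$ such that, for all large $k$, some pattern in $\mathcal P_k$ has size at least $2^{ck}$.*

### 1.2 Technical Contributions

Until the end of Section 4, fix $k\ge k_0$ and put
$$t=\lfloor k^{1/3}\rfloor,\qquad m=2^{3k^5}.$$
An *interval* is a set of consecutive vertices. An edge set is *$t$-separated* if the vertices can be partitioned into at most $t$ intervals, none of which contains both endpoints of an edge. The separated layouts of [6] are the case of two intervals. We first treat stack layouts of such sets.

**Theorem 7** (Section 2). *Let $X$ be $t$-separated. If every subset of at most $2kt$ edges has stack number at most $k$, then $\operatorname{sn}(X)\le25k$.*

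Next we add queues. Since $t$-separated sets will later be nested inside each other, the permitted rainbow size has to depend on the location. Suppose that each edge $e$ has a *budget* $\beta(e)\in\{0,\dots,k\}$. An edge set is *admissible* if each of its rainbows has size at most the budget of its innermost edge. It is *good* if it is the union of $k$ stacks and an admissible set. Both properties pass to subsets.

**Theorem 8** (Section 3). *Let $X$ be $t$-separated, with arbitrary budgets. If every subset of at most $m$ edges is good, then $X$ can be partitioned into $26k$ stacks and two admissible sets.*

In Section 4 we decompose an arbitrary ordered graph into $t$-separated sets along a tree of unbounded depth. The budgets are chosen to telescope along this tree, which bounds the number of queues. The tree is chosen so that few stacks reach far down into it, which allows stacks to be reused. Section 5 proves Theorem 6.

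### 1.3 Related Work

The closest work is [6]. Its bounded-degree theorem uses two explicit patterns of size $k^2$, called thick patterns. For separated matchings it obtains a linear binding function from Greene's theorem, and for separated graphs of bounded degree it obtains exact finite obstruction sets. Separated matchings correspond to permutations, for which exact finite obstruction sets go back to Kézdy, Snevily, and Wang [8]; see also [4, 12]. For permutations, Vatter [11] gave a cubic bound when the two thick patterns are excluded. The finiteness arguments exploit that a matching with small twists and small rainbows has few edges over any one point. We use the same principle in Section 3.

Gyárfás [5] proved that the stack number is bounded in terms of the largest twist. Davies and McCarty [2] made the bound quadratic, and Davies [1] made it optimal up to a constant factor. Their pillar method is the model for Section 4. In particular, we take from [1] the idea of subdividing an interval until each part sees few old colors, and of finding twists on the diagonals of an incidence matrix. Davies's argument uses first-fit colorings. Our Lemma 17 rearranges an arbitrary layout so that the argument applies to it. The count of fractional variables in Lemma 13 is a standard device from iterative rounding [10].

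### 1.4 Connections to Other Fields

**Coloring Perspective.** The crossing graphs of ordered graphs are exactly the circle graphs, and stack layouts are their proper colorings. Theorem 5 therefore says that, for large $k$, a circle graph of chromatic number greater than $478k$ has a subgraph on at most $2k^{4/3}$ vertices that is not $k$-colorable. Cliques cannot serve as these witnesses [9]. For general graphs there are no witnesses of bounded size at all, since girth and chromatic number can both be large [3].

**Data Structure Perspective.** An $(s,q)$-layout is a way of storing items with known arrival and departure times in $s$ stacks and $q$ queues. By Corollary 4, if an input needs $k$ such containers, then a set of items whose size depends only on $k$ already needs $\Omega(k)$ of them.

## 2 Stack Layouts of $t$-Separated Graphs

We begin with conventions that are used throughout the paper. A *gap* is the space between two consecutive vertices.

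**Observation 9.** *Let $X$ be a matching whose twists have size at most $a$ and whose rainbows have size at most $b$. If all edges pass over one gap, then $\operatorname{sn}(X)\le a$. If $X$ is $t$-separated, then $|X|\le tab$.*

*Proof.* Among the edges over one gap, "starts earlier and crosses" is a partial order whose chains are the twists. Coloring by height gives $a$ stacks, and each is a rainbow. In a $t$-separated set, every edge passes over one of fewer than $t$ gaps. ∎

**Chords.** When studying crossings, we replace each vertex by consecutive *points*, one for each incident edge. The edges going left come first, from shortest to longest. The edges going right follow, from longest to shortest. Number all points from left to right. Each edge $e$ becomes a *chord* $[\ell(e),r(e)]$, no two chords share an endpoint, and two chords cross exactly if their edges do. Chords that do not cross are disjoint, or one contains the other.

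A *chain* is a set of chords totally ordered by containment. A set of chords *meets* an interval if one of its chords has an endpoint there. The words "nest" and "rainbow" always refer to the original edges.

**Hierarchies.** A *hierarchy* is a rooted tree of intervals whose root is the whole line, and in which the children of a node partition that node. The *batch* $X_A$ of a node $A$ consists of the edges joining different children of $A$. If edges from two different batches cross, then one of the nodes is an ancestor of the other, and the edge of the ancestor has an endpoint in the descendant.

Fix a node $Z$. A chord from the batch of a proper ancestor has at most one endpoint in $Z$. If it has one, we call it the *near end*, and the other the *far end*. Near ends are ordered from left to right. Far ends are ordered cyclically, starting immediately to the right of $Z$. The following is immediate.

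**Observation 10.** *Two such chords cross if and only if their near ends and their far ends appear in the same order. The far ends of chords from $X_A$ lie in the children of $A$ that are off the path to $Z$. These children, taken over all proper ancestors $A$ of $Z$, are pairwise disjoint intervals.*

For the rest of this section, $X$ satisfies the assumptions of Theorem 7. We work with its chords and with intervals of points.

### 2.1 Fractional Layouts

**Lemma 11.** *The stacks $F\subseteq X$ can be given weights $w_F\ge0$, of total at most $2k$, such that $\sum_{F\ni e}w_F=1$ for every $e\in X$.*

*Proof.* Subsets of stacks are stacks, so it suffices to achieve $\sum_{F\ni e}w_F\ge1$. Suppose that this is impossible. By linear programming duality and scaling, there is $y\colon X\to\mathbb R_{\ge0}$ with $y(X)=2kt$ and $y(F)\le t$ for every stack $F$. We round $y$ to integers.

Let $u(e)$ be the largest $y$-weight of a stack whose chords are strictly contained in $e$. For $\theta\in[0,1)$, put
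$$y'(e)=\lfloor u(e)+y(e)+\theta\rfloor-\lfloor u(e)+\theta\rfloor .$$
This is a nonnegative integer whose average over $\theta$ is $y(e)$. Fix $\theta$ with $y'(X)\ge2kt$.

Let $F$ be a nonempty stack. View it as a forest under containment, and add a root $*$ with $u(*)=t$. If $v$ has children $e_1,\dots,e_d$, where $d\ge1$, then these chords are disjoint, so $\sum_i(u(e_i)+y(e_i))\le u(v)$. Therefore
$$\sum_{i=1}^d\lfloor u(e_i)+y(e_i)+\theta\rfloor\le\lfloor u(v)+\theta\rfloor+d-1 .$$
Sum this over all non-leaves $v$. The terms $d-1$ add up to the number of leaves minus one. There are fewer than $t$ leaves, because they are disjoint chords and $X$ is $t$-separated. Hence $y'(F)<2t$.

Decrease $y'$, keeping it nonnegative and integral, until its total is exactly $2kt$. Its support has at most $2kt$ edges and cannot be covered by $k$ stacks, a contradiction. ∎

Fix such weights. Given a hierarchy, let $\mu_A(Z)$ be the total weight of the stacks $F$ for which $F\cap X_A$ meets the interval $Z$. The *load* of a node $Z$ is $L(Z)=\sum_A\mu_A(Z)$, where $A$ ranges over the proper ancestors of $Z$.

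**Lemma 12.** *There is a binary hierarchy of height $h=2\lceil\log_2t\rceil$, with empty nodes allowed, in which every chord belongs to a batch and every node has load at most $10k+1$.*

*Proof.* We split nodes of even depth so that their children have load at most $8k+1$. Passing to a child adds at most $2k$ to the load, so nodes of odd depth may then be split anywhere.

Let $Z$ have even depth and load at most $10k+1$. A splitting position $x$ divides $Z$ into a left part $Z^-$ and a right part $Z^+$. Put $L^\pm(x)=\sum_A\mu_A(Z^\pm)$, summing over the proper ancestors of $Z$.

For a fixed stack $F$, at most one of the sets $F\cap X_A$ meets both parts. Indeed, suppose that two do. Their far ends lie in disjoint intervals. From the set whose far ends come first, take a chord with near end in $Z^-$. From the other, take one with near end in $Z^+$. These chords cross by Observation 10. It follows that
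$$L^-(x)+L^+(x)\le L(Z)+2k\le12k+1 .$$

Moving $x$ past one point changes each of $L^-$ and $L^+$ by at most $1$. Their difference runs from $-L(Z)$ to $L(Z)$, so for some $x$ they differ by at most $1$. Both are then at most $6k+1$. Splitting there gives children of load at most $8k+1$.

Now fix fewer than $t$ gaps such that every chord passes over one of them. Split each node of odd depth at a median of those gaps that lie inside it, or anywhere if there are none. No such gap remains inside a node of depth $h$. Thus no leaf contains a chord. ∎

### 2.2 Rounding

Let $M\le8t^2$ be the number of nodes of this hierarchy.

**Lemma 13.** *Each batch $X_A$ can be partitioned into chains so that every proper descendant $Z$ of $A$ is met by at most $2\mu_A(Z)+2M$ of them.*

*Proof.* Form a bipartite graph with an outer and an inner copy of each chord of $X_A$. Join the outer copy of $e$ to the inner copy of $g$ whenever $e$ strictly contains $g$. Its matchings correspond to the chain partitions of $X_A$, by matching consecutive chords of a chain.

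Let $Y_Z$ be the set of chords of $X_A$ with an endpoint in $Z$. Since $Z$ lies in one of the two children of $A$, the members of $Y_Z$ are consecutive in every chain. So if $x$ is the incidence vector of a matching, the number of its chains that meet $Z$ is
$$c_Z(x)=\sum_{g\in Y_Z}\Big(1-\sum_{e\in Y_Z}x_{eg}\Big).$$

Each set $F\cap X_A$ is a chain. Let $x_{eg}$ be the total weight of the stacks $F$ for which $e$ and $g$ are consecutive in this chain. This defines a fractional matching with $c_Z(x)=\mu_A(Z)$. Hence the polytope of fractional matchings that satisfy $c_Z(x)\le\mu_A(Z)$ for all proper descendants $Z$ is nonempty. From now on, let $x$ be an extreme point of it.

Call an edge of the bipartite graph *fractional* if its value lies strictly between $0$ and $1$. Among the vertices incident with fractional edges, let $T$ be the set of those whose incident values sum to $1$. Each vertex in $T$ has at least two fractional edges. As $x$ is extreme, there are at most $|T|+M$ fractional edges. Call a vertex *exceptional* if it has a fractional edge and either lies outside $T$ or has at least three fractional edges. Counting endpoints of fractional edges shows that at most $2M$ vertices are exceptional.

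Consider the edges of value at least $1/2$. They form paths and even cycles. Among them, choose a matching that includes all isolated edges and covers all vertices of degree two. A non-exceptional vertex with a positive incident value has either an edge of value greater than $1/2$, which is isolated, or two edges of value $1/2$. So it is covered.

Take a chain of the resulting partition that meets $Z$, and let $g$ be its outermost member in $Y_Z$. Unless the inner copy of $g$ is exceptional, it has only zero incident values, or it is matched outside $Y_Z$ by an edge of value at least $1/2$. In both cases $g$ contributes at least $1/2$ to $c_Z(x)$. All contributions are nonnegative, so the bound follows. ∎

*Proof of Theorem 7.* Color the chains of Lemma 13 from the root downward. At a node $A$, give its chains distinct colors, avoiding the colors of all chains of proper ancestors that meet $A$. Crossing chords then receive different colors.

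Lemma 13, applied to a child of $A$, shows that $A$ has at most $4k+2M$ chains. At most $2L(A)+2M(h-1)$ colors are forbidden. So $24k+2+2Mh$ colors suffice. This is at most $25k$, since $Mh=O(k^{2/3}\log k)$. ∎

## 3 Mixed Layouts of $t$-Separated Graphs

We reduce Theorem 8 to graphs with a small vertex cover, which we treat first. This step handles vertices of large degree.

**Lemma 14.** *Let $X$ have a vertex cover of size at most $k^4$. If every subset of at most $m$ edges is good, then $X$ is good.*

*Proof.* A *labeling* gives each edge $e$ either one of $k$ stack labels or a number in $\{1,\dots,\beta(e)\}$, subject to two rules:

- Edges with the same stack label do not cross.
- If a numbered edge nests above another numbered edge, then it has the smaller number.

A set is good if and only if it has a labeling. Indeed, the numbered edges of a labeling are admissible. Conversely, in an admissible set we can number each edge by the size of the largest rainbow in which it is innermost.

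It suffices to show that a minimal set $X$ that is not good, and that has a vertex cover $U$ with $|U|\le k^4$, has at most $m$ edges. Discard isolated vertices, and let $v_1,\dots,v_p$ be consecutive vertices outside $U$. Let $X_i$ be the set of edges incident with $v_1,\dots,v_i$.

The *profile* of a labeling of $X_i$ is the set of pairs $(u,c)$ such that $u\in U$ and some edge of $X_i$ at $u$ has label $c$. There are at most $2k^5$ possible pairs. Let $\mathcal F_i$ be the family of all sets of pairs that contain the profile of some labeling of $X_i$. Then $\mathcal F_0\supseteq\mathcal F_1\supseteq\dots\supseteq\mathcal F_p$.

Suppose that $\mathcal F_{i-1}=\mathcal F_i$. By minimality, $X-v_i$ has a labeling. Let $P$ be the profile of its restriction to $X_{i-1}$. Since $P\in\mathcal F_i$, some labeling of $X_i$ has its profile contained in $P$. Combine it with the given labeling of $X\setminus X_i$. An edge of $X\setminus X_i$ has no endpoint among $v_1,\dots,v_i$, so its position relative to an edge $v_ju$ with $j\le i$ does not depend on $j$. The combination is therefore a labeling of $X$, a contradiction.

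Thus all inclusions are strict, and $p\le2^{2k^5}$. So $X$ has at most $k^4+(k^4+1)2^{2k^5}$ vertices. It has at most $k^4$ times as many edges, which is less than $m$. ∎

*Proof of Theorem 8.* We use induction on $|X|$; the empty set is trivial. Apply the induction hypothesis to $X$ minus one edge, and give that edge a stack of its own. This yields a partition $X=S\cup Q$ in which the twists of $S$ have size at most $27k$ and the rainbows of $Q$ have size at most $2k$.

In $S$, choose a maximal family of vertex-disjoint subgraphs, each with at most $2kt$ edges and stack number greater than $k$. We claim that it has at most $27k^2t$ members. Otherwise, take $27k^2t+1$ of them. Their union has at most $m$ edges, so it splits into $k$ stacks and an admissible set. Each member has an edge in the admissible set. One such edge from each member gives a matching with twists of size at most $27k$ and rainbows of size at most $k$. This contradicts Observation 9.

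In $Q$, choose a maximal family of vertex-disjoint rainbows, each of size $\beta(e)+1$, where $e$ is its innermost edge. It has at most $2k^2t$ members. Otherwise, the union of $2k^2t+1$ members is good, and each of them has an edge in one of the $k$ stacks. One such edge from each member gives a matching with twists of size at most $k$ and rainbows of size at most $2k$. This again contradicts Observation 9.

Let $U$ be the set of vertices used by the two families. Then
$$|U|\le108k^3t^2+2k^2t(2k+2)\le k^4 .$$
By maximality and Theorem 7, $S-U$ fits into $25k$ stacks. By maximality, $Q-U$ is admissible. By Lemma 14, the edges incident with $U$ split into $k$ stacks and an admissible set. Together these form the required partition. ∎

## 4 General Ordered Graphs

In this section, $G$ satisfies the assumptions of Theorem 3. We fix the chords of $G$ once, and we identify an interval of vertices with the corresponding interval of points.

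### 4.1 Levels and Budgets

The level of an interval records how many queues are forced by small subgraphs inside it. Formally, the *level* $\lambda(Z)$ is the largest $j\in\{1,\dots,q+1\}$ such that $G[Z]$ has a subgraph with at most $(2m)^j$ edges and no $(k,j-1)$-layout. We call such a subgraph a *witness*. If there is no such $j$, then $\lambda(Z)=0$ and the witness is empty. For an edge $e$, let $\lambda(e)$ be the level of the interval strictly between its endpoints.

Since $(2m)^{q+1}\le2^{k^7}$, the definition gives the following.

**Observation 15.** *Levels are at most $q$ and are monotone under inclusion. Every subgraph of $G[Z]$ with at most $(2m)^{\lambda(Z)+1}$ edges has a $(k,\lambda(Z))$-layout.*

**Lemma 16.** *Let $A$ be an interval and let $X\subseteq E(G[A])$ be $t$-separated. Then $X$ can be partitioned into $26k$ stacks and two sets that are admissible for the budgets $\beta(e)=\lambda(A)-\lambda(e)$.*

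*Proof.* By Theorem 8, it suffices to show that every $Y\subseteq X$ with $|Y|\le m$ is good. For each $e\in Y$, add a witness for $\lambda(e)$. The resulting subgraph of $G[A]$ has at most
$$m\big(1+(2m)^{\lambda(A)}\big)\le(2m)^{\lambda(A)+1}$$
edges, so it has a $(k,\lambda(A))$-layout.

By Theorem 1, the queue edges of the witness below $e$ contain a rainbow of size $\lambda(e)$. This rainbow extends every rainbow of queue edges in $Y$ whose innermost edge is $e$. The latter therefore has size at most $\lambda(A)-\lambda(e)$. ∎

### 4.2 Tidy Layouts

Consider a stack layout of a subset of a batch $X_A$. A *piece* is a nonempty set consisting of all chords of one stack that join one given pair of children of $A$. Each piece is a chain. A *link* is a pair $(e,g)$ of consecutive chords in a piece, where $e$ contains $g$.

Two links $(e,g)$ and $(e',g')$ between the same two children *clash* if
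$$\ell(e')<\ell(g)<\ell(g')\qquad\text{and}\qquad r(g)<r(e')<r(e).$$
The layout is *tidy* if no two links clash.

**Lemma 17.** *If a subset of a batch has a layout on $s$ stacks, then it has a tidy layout on $s$ stacks.*

*Proof.* Choose a layout that maximizes the sum of $r(e)\ell(g)$ over all links $(e,g)$. Suppose that $(e,g)$ and $(e',g')$ clash. By the first pair of inequalities they lie in different pieces, and hence in different stacks $F$ and $F'$. The inequalities also imply $e\supset g'$ and $e'\supset g$.

Let $I$ be the set of chords of $F$ contained in $g$, including $g$. Define $I'$ from $F'$ and $g'$ in the same way. Exchange $I$ and $I'$ between the two stacks.

No chord of $F\setminus I$ is strictly contained in $e$. Indeed, if such a chord contained $g$, it would lie between $e$ and $g$ in their piece. If it were disjoint from $g$, both its ends would lie in one child of $A$. So each chord of $F\setminus I$ contains $e$ or is disjoint from $e$, and thus crosses no chord of $I'$. The same holds for $F'\setminus I'$ and $I$. The exchange therefore gives a stack layout.

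A chord that contains $e$ and a chord inside $g$ or $g'$ can join the same two children only if these are the children joined by $e$. The same holds for $e'$. Hence all pieces between other pairs of children are preserved. The only change to the links is that $(e,g),(e',g')$ become $(e,g'),(e',g)$. The sum increases by $(r(e)-r(e'))(\ell(g')-\ell(g))>0$, a contradiction. ∎

Put
$$K=478k,\qquad D=244kt,$$
and note that $D\ge K$. The next lemma shows that tidy pieces can be numerous in only a bounded number of places.

**Lemma 18.** *Let $Z$ be a node of a hierarchy. For each proper ancestor of $Z$, fix a tidy stack layout of a subset of its batch. Suppose that the union of these subsets has no $(K+1)$-twist, and that at most $D$ of their pieces meet $Z$. Then $Z$ does not contain $3D^2$ disjoint intervals that are each met by at least $10k$ of these pieces.*

*Proof.* Suppose that it does. Divide the intervals into $3D$ groups of $D$ consecutive ones, and call the smallest interval containing a group its *window*. Discard every window that contains the first or the last near end in $Z$ of some piece. At least $D\ge K$ windows remain. We show that each of them carries a large twist, and then that these twists violate the assumption on $G$.

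**An order on the pieces.** Fix a remaining window $W$. Write $a(e)$ and $b(e)$ for the near and far end of a chord $e$ with respect to $Z$. Each piece $P$ that meets $W$ has near ends both before and after $W$. For a point $z\in W$, let $P(z)$ be the chord of $P$ with the last near end at or before $z$. Order the pieces that meet $W$ by $b(P(z))$.

We claim that this order does not depend on $z$. When $z$ advances by one point, at most one piece changes its current chord, say from $u$ to $v$, and then $b(v)<b(u)$. Let another piece have current chord $u'$ and next chord $v'$. If the two pieces change their order, then
$$a(u')<a(v)<a(v')\qquad\text{and}\qquad b(v)<b(u')<b(u).$$
By Observation 10, both pieces then join the same two children of the same ancestor. If their far ends lie to the right of $Z$, the links $(u,v)$ and $(u',v')$ clash. If their far ends lie to the left, the links $(v',u')$ and $(v,u)$ clash. This proves the claim.

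**A twist in each window.** Form the incidence matrix whose rows are the pieces meeting $W$, in the above order, and whose columns are the $D$ intervals of the group. It has at least $10kD$ ones and fewer than $2D$ diagonals. Some diagonal thus contains $p=5k+1$ ones. They give pieces $P_1<\dots<P_p$ with respective near ends $z_1<\dots<z_p$ in $W$.

Put $e_p=P_p(z_p)$, and put $e_i=P_i(a(e_{i+1}))$ for $i=p-1,\dots,1$. Inductively, $z_i\le a(e_i)<a(e_{i+1})$. Comparing $P_i$ and $P_{i+1}$ at the point $a(e_{i+1})$ gives $b(e_i)<b(e_{i+1})$. By Observation 10, $e_1,\dots,e_p$ form a twist, and their near ends lie in $W$.

**Counting.** Take the twists of $K$ windows. Their union has $(5k+1)K$ edges, so it has a $(k,q)$-layout. Each stack contains at most $K$ of these edges.

Now consider the edges of one queue whose far ends lie on one fixed side of $Z$. As they do not nest, they can be listed so that both their left and their right endvertices weakly increase. At most $K-1$ consecutive pairs in this list come from different twists, because the windows are disjoint intervals. In every other consecutive pair, both endvertices strictly increase. The first edges of these other pairs therefore form a twist, so there are at most $K$ such pairs. Hence the list has at most $2K$ edges, and the queue has at most $4K$.

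The layout thus covers at most $kK+4qK\le5kK$ edges, a contradiction. ∎

### 4.3 Constructing the Layout

*Proof of Theorem 3.* We build a hierarchy from the root downward. Single vertices are leaves, and every other node has between $2$ and $t$ nonempty children. So every edge lies in exactly one batch, and every batch is $t$-separated.

Once the children of $A$ are chosen, we partition $X_A$ by Lemma 16 and make its $26k$ stacks tidy by Lemma 17. We give these stacks distinct colors from a palette of size $K$, avoiding the colors of all pieces of proper ancestors that meet $A$. As long as enough colors are available, each color class is a stack of $G$.

**Choosing the children.** A *checkpoint* is a non-leaf node whose depth is divisible by $9$. On reaching a checkpoint $Z$, we partition it into at most $t^9$ intervals, called *blocks*. Each block $B$ with at least two vertices is required to satisfy:

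- **(a)** Fewer than $10k$ pieces of proper ancestors of $Z$ meet $B$.
- **(b)** For every $v\in B$, both $Z_{\prec v}=\{x\in Z:x\prec v\}$ and $Z_{\succ v}=\{x\in Z:x\succ v\}$ have level at least $\lambda(B)$.

The next nine generations separate the blocks. A node that consists of between $2$ and $t^j$ blocks is split into between $2$ and $t$ children, each consisting of at most $t^{j-1}$ blocks. A non-leaf node inside a single block is split arbitrarily into two. Thus every node nine generations below $Z$ lies inside a block of $Z$.

**The colors suffice.** Suppose that all proper ancestors of a non-leaf node $A$ have been processed. Let $Z$ be the last checkpoint on the path from the root to $A$, possibly $A$ itself.

If $Z$ is not the root, let $Z'$ be the checkpoint before it. Then $A$ lies in a block of $Z'$. By (a), fewer than $10k$ pieces of proper ancestors of $Z'$ meet $A$. The node $A$ has at most $17$ other proper ancestors, and only nine if $A=Z$. If $Z$ is the root, then $A$ has at most eight proper ancestors in total.

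In either case, at most $10k+17\cdot26k=K-26k$ colors are forbidden at $A$, as required. Moreover, each ancestor has at most $26kt$ pieces that meet $A$. So a checkpoint is met by at most $10k+9\cdot26kt\le D$ pieces of its proper ancestors.

**The blocks exist.** Let $Z$ be a checkpoint. The stack edges of its proper ancestors are properly colored with $K$ colors, so Lemma 18 applies. Scan $Z$ from left to right. As soon as the current interval is met by at least $10k$ pieces, mark its last vertex and start a new interval after it. This marks fewer than $3D^2$ vertices.

In addition, mark each $v\in Z$ whose addition to $Z_{\prec v}$ or to $Z_{\succ v}$ increases the level. There are at most $2q$ such vertices.

The blocks are the marked vertices, as singletons, and the maximal unmarked intervals. Their number is $O(D^2)=O(t^8)$, which is at most $t^9$. Property (a) holds by the scan. For (b), let $B$ be an unmarked block and let $v\in B$. Adding the remaining vertices of $B$ to $Z_{\prec v}$ one at a time does not change the level, and the resulting interval contains $B$. The same holds for $Z_{\succ v}$.

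The construction is therefore well defined, and it uses at most $K=478k$ stacks.

**The queues.** Group the admissible sets into $36$ classes, according to the depth of their node modulo $18$ and according to which of the two sets of that node they are. We show that the edges of one class contain no $(q+1)$-rainbow.

Suppose that $e\in X_A$ nests above $g\in X_{A'}$, where both edges lie in this class and $A\ne A'$. Then $A'$ is a descendant of $A$, at least $18$ generations below it. We claim that
$$\lambda(e)\ge\lambda(A').\tag{1}$$
Let $Z$ be the first checkpoint strictly below $A$ on the path to $A'$. Then $A'$ is at least nine generations below $Z$, so it lies in a block $B$ of $Z$ with $|B|\ge2$. There are two cases.

- If $e$ has no endpoint in $B$, then $B$ lies strictly between the endpoints of $e$, because $g$ does.
- If $e$ has an endpoint $v\in B$, then its other endpoint is outside $Z$. So $Z_{\prec v}$ or $Z_{\succ v}$ lies strictly between the endpoints of $e$, and (b) applies.

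In both cases $\lambda(e)\ge\lambda(B)\ge\lambda(A')$, which proves (1).

A rainbow in the class consists, from the outside to the inside, of rainbows $R_1,\dots,R_d$ in the batches of distinct nodes $A_1,\dots,A_d$. Let $e_i$ be the innermost edge of $R_i$. Admissibility and (1) give
$$\sum_{i=1}^d|R_i|\le\sum_{i=1}^d\big(\lambda(A_i)-\lambda(e_i)\big)\le\lambda(A_1)\le q .$$
By Theorem 1, each class fits into $q$ queues. ∎

*Proof of Theorem 5.* Run the same construction with all levels set to zero. Theorem 7 takes the place of Lemma 16 and puts every batch entirely into $25k$ stacks. It only needs subgraphs with at most $2kt\le2k^{4/3}$ edges. The only other use of the assumption on $G$ is the counting step of Lemma 18. That step is now unnecessary, because the twist of a single window already contains $k+1$ edges of stack number $k+1$. ∎

## 5 The Size of the Patterns

We construct ordered matchings with large mixed page number in which all subgraphs of less than exponential size have a much smaller one. The building block is a version of the lower-bound constructions for circle graphs in [9, 1]. Write $H_n=1+\frac12+\dots+\frac1n$.

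**Lemma 19.** *Let $p$ be a positive multiple of $n!$. There is an ordered matching $W$ with $\operatorname{sn}(W)\ge pH_n/4$ whose twists have size at most $p$ and whose rainbows have size at most $n^2$.*

*Proof.* On the vertices $1,\dots,2n$, take the $n^2$ *base edges* $\{i,i+j\}$ with $1\le i,j\le n$. Pass to chords. Replace the chord of each base edge of length $j$ by a $(p/j)$-twist, by splitting both of its endpoints into $p/j$ consecutive vertices. The result $W$ has $npH_n$ edges.

A stack or a rainbow contains at most one copy of each base edge. This bounds the rainbows. The base edges used by a stack form an outerplanar graph, so there are fewer than $4n$ of them. This bounds the stack number.

The base edges used by a twist cross pairwise. Let the shortest have length $j$. The others have distinct endpoints among the $j-1$ vertices below it. So the twist uses at most $j$ base edges, each with at most $p/j$ copies. ∎

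*Proof of Theorem 6.* Fix $n$ with $H_n\ge12C$. For large $k$, let $p$ be the largest multiple of $n!$ with $2p<k$, so that $p\ge k/3$. Take $W$ from Lemma 19, and put $s=\operatorname{sn}(W)\ge Ck$. Let $G_0$ be empty. Obtain $G_i$ from $W$ by inserting a copy of $G_{i-1}$ into every gap.

In a layout of $G_s$ with fewer than $s$ stacks, every copy of $W$ has an edge in a queue. Choose such an edge in the outermost copy, descend into a gap below it, and repeat. This gives an $s$-rainbow of queue edges. Hence $\operatorname{mn}(G_s)\ge s\ge f(k)$, and $G_s$ contains a pattern $P\in\mathcal P_k$. As $P$ contains itself, $\operatorname{mn}(P)\ge k$.

We claim that every subgraph $Y$ of $G_i$ with fewer than $2^d$ edges has a $(p,n^2d)$-layout. We use induction on $i$; the cases $i=0$ and $d=0$ are trivial. Among the gaps of the outermost copy of $W$, choose one whose copy of $G_{i-1}$ contains the most edges of $Y$. Every other gap contains fewer than $2^{d-1}$ edges of $Y$. Apply the induction hypothesis with $d$ in the chosen gap and with $d-1$ in all others.

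By Observation 9, the edges of the outermost copy that pass over the chosen gap fit into $p$ stacks. Edges from different copies of $W$ never cross, so all copies can share the same $p$ stacks. Declare the remaining edges of the outermost copy to be queue edges. A rainbow of queue edges either lies inside the chosen gap, or consists of at most $n^2$ edges of the outermost copy and at most $n^2(d-1)$ edges inside another gap. Theorem 1 now gives the claim.

For $d=\lfloor p/n^2\rfloor$, every subgraph of $G_s$ with fewer than $2^d$ edges thus has mixed page number at most $2p<k$. So $P$ has at least $2^d\ge2^{k/(3n^2)-1}$ edges. ∎

## 6 Conclusions

Finite sets of forbidden patterns determine the mixed page number of every ordered graph up to a constant factor. The identity is not a binding function [6], but we do not know whether $f(k)=(1+o(1))k$ is possible, even for the stack number.

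Theorems 3 and 6 place the pattern size needed for a linear binding function between $2^{\Omega(k)}$ and $2^{k^7}$. It would be interesting to find the right exponent. Our patterns are specified only by their size and their mixed page number, and an explicit description would make them easier to apply.

Finally, Theorem 3 assumes that there are at least as many stacks as queues. If all subgraphs of some size $N(s,q)$ have $(s,q)$-layouts, and $s$ is much smaller than $q$, does the whole graph have an $(O(s),O(q))$-layout?

## References

1. J. Davies. Improved bounds for colouring circle graphs. *Proc. Amer. Math. Soc.* 150, 2022. arXiv:2107.03585.
2. J. Davies and R. McCarty. Circle graphs are quadratically χ-bounded. *Bull. Lond. Math. Soc.* 53, 2021. arXiv:1905.11578.
3. P. Erdős. Graph theory and probability. *Canad. J. Math.* 11, 1959.
4. T. Feder and P. Hell. Matrix partitions of perfect graphs. *Discrete Math.* 306, 2006.
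5. A. Gyárfás. On the chromatic number of multiple interval graphs and overlap graphs. *Discrete Math.* 55, 1985.
6. D. Haun, L. Merker, and S. Pupyrev. Forbidden patterns in mixed linear layouts. *STACS 2025*, LIPIcs 327, 45:1–45:21. Full version: arXiv:2412.12786.
7. L. S. Heath and A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21, 1992.
8. A. E. Kézdy, H. S. Snevily, and C. Wang. Partitioning permutations into increasing and decreasing subsequences. *J. Combin. Theory Ser. A* 73, 1996.
9. A. V. Kostochka. Upper bounds on the chromatic number of graphs (in Russian). *Trudy Inst. Mat.* 10, 1988.
10. L. C. Lau, R. Ravi, and M. Singh. *Iterative Methods in Combinatorial Optimization.* Cambridge University Press, 2011.
11. V. Vatter. An Erdős–Hajnal analogue for permutation classes. arXiv:1511.01076.
12. D. Wärn. Partitioning permutations into monotone subsequences. *Electron. J. Combin.* 28, 2021. arXiv:2102.10328.
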